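\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\vR}{v_{\mathrm R}}
\newcommand{\lR}{\lambda_{\mathrm R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A long-range barrier and breather reflection in a DNA model with an interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Peyrard--Bishop chain with the full dipole--dipole coupling, in which the dipoles change orientation at an interface or at finitely many sites. Simulations of this model have led to the conclusion that a moving breather is either trapped or transmitted, and never reflected, because the inhomogeneity acts as a potential well.

We prove that, for small breathers and weak dipolar coupling, the well is surrounded by a barrier. The barrier is produced by the algebraic tail of the breather and decays as the inverse sixth power of the distance. We compute its height and obtain an explicit critical value for the kick that launches the breather. Below this value the breather is reflected before it reaches the inhomogeneity, and above it the breather is transmitted. In this limit, trapping is possible only in a window of vanishing relative width around the critical value. The results hold for the Morse lattice itself, at a fixed stacking constant.
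\end{abstract}

\maketitle

\section{Introduction}

The Peyrard--Bishop model~\cite{PB89} describes the stretching of the hydrogen bonds of DNA by a chain of Morse oscillators. It supports discrete breathers, which can be set in motion by a suitable kick~\cite{CAT96}. The hydrogen bonds also carry dipole moments, whose interaction was added to the model in Ref.~\cite{CAGR02}. Collisions with inhomogeneities decide where the energy of a moving breather ends up. They have been studied numerically for on-site impurities~\cite{FPM94,CPAR02b} and for bent chains~\cite{CPAR02}.

Alvarez, Archilla, Cuevas, Larsen and Romero~\cite{A06} considered two inhomogeneities of dipolar origin: an interface between regions of opposite orientation, and a single inverted dipole. Their simulations show trapping below a critical kinetic energy and transmission above it. They argued that reflection is impossible, since the effective on-site potential is a well.

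The nonlinear Schr\"odinger (NLS) equation with a weak attractive point defect suggests the same picture. Goodman, Holmes and Weinstein~\cite{GHW04} found numerically that slow solitons are trapped when their amplitude exceeds the strength of the defect, and reflected otherwise. For the NLS equation there are theorems on fast solitons~\cite{HMZ07,DH09}, on slow solitons near a weak defect~\cite{HZ07}, and on the reflection of slow solitons by repulsive potentials and by graphs~\cite{CN26}. Travelling waves of the homogeneous discrete NLS equation are controlled over long times in Ref.~\cite{BF19}. We know of no rigorous result on collisions in the dipolar lattice.

In this paper we determine the outcome of these collisions for breathers of small amplitude. Let $1/h$ be the width of the breather, $\varepsilon$ and $\mu$ the stacking and dipolar constants, and $\kappa=\mu/\varepsilon$. We prove that a breather launched with a kick $\lambda$ is reflected below, and transmitted above, the value
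\begin{equation}\label{lR}
\lR=\pi^2\sqrt{\frac{\varepsilon h\nu}{3}}\;\frac{\kappa}{\ln^3(1/\kappa)} .
\end{equation}
Here $\nu=1$ for an interface and $\nu=2jh$ for $j$ inverted dipoles. Thus there is a reflection regime, and it occurs for defects so weak that the point-defect picture predicts trapping.

The mechanism is the following. A breather drives distant base pairs through its dipolar field, so it has an algebraic tail~\cite{GMCR97,F98}. Where the dipoles are inverted, the driving changes sign. The stacking interaction resists the resulting jump, at an energy cost proportional to the square of the tail. Far from the inhomogeneity this cost exceeds the exponentially decaying attraction.

The general tools that we use are known: normal forms for oscillator chains~\cite{BG93}, effective Hamiltonians and the iterative improvement of slow manifolds~\cite{MS02,M04}, and modulation theory~\cite{W85,FGJS04}. The barrier and the threshold are, to our knowledge, new.

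Section~\ref{model} introduces the model and its envelope equation. In Section~\ref{static} we compute the energy of a static breather as a function of its position. Section~\ref{moving} states and proves the theorem on collisions. Section~\ref{conclu} discusses its scope.

\section{DNA model with dipole inversions}\label{model}

In the scaled variables of Ref.~\cite{A06}, the equations of an infinite chain are
\begin{equation}\label{eq}
\ddot u_n+(e^{-u_n}-e^{-2u_n})+\varepsilon(Ku)_n=0,\qquad K=-\Delta+\kappa\,\sigma J\sigma .
\end{equation}
Here $(\Delta u)_n=u_{n+1}-2u_n+u_{n-1}$, $J_{nk}=|n-k|^{-3}$ for $n\ne k$, and $J_{nn}=0$. The orientations $\sigma_n=\pm1$ form a fixed non-constant sequence with finitely many sign changes, and $\sigma_n=1$ for large negative $n$. Let $I=\{n:\sigma_n=-1\}$. We put $\nu=1$ if $I$ is infinite and $\nu=2|I|h$ if it is finite.

We let $h\to0$ and assume that, for some integer $m\ge4$,
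\begin{equation}\label{hyp}
0<\varepsilon<\frac{2m+1}{4m^2},\qquad \kappa\asymp h^\beta,\qquad 2<\beta<m-1,
\end{equation}
with $\varepsilon$ and $\beta$ fixed. The choice $m=4$ includes the value $\varepsilon=0.129$ of Ref.~\cite{A06}. We abbreviate
\[
r=\ln(1/\kappa),\qquad q=\kappa/h,\qquad \eta=(h+\kappa/h^2)^{1/3}.
\]
Note that $\eta$ is of the order of a positive power of $h$. The letter $\gamma$ denotes small positive exponents, and $N$ an exponent that can be taken as large as we wish. Implied constants do not depend on $h$ or on the position of the breather.

Sequences are regarded as functions of $x=hn$, with $\ip{f}{g}=h\,\mathrm{Re}\sum f_n\bar g_n$ and $\|f\|_{L^1}=h\sum|f_n|$. The discrete $H^1$ norm is $\|f\|_+^2=\|f\|^2+\|(f_{n+1}-f_n)/h\|^2$, and $\|\cdot\|_-$ is its dual. Uniformly in $h$, the space $H^1$ is an algebra, $\|f\|_\infty\lesssim\|f\|_+$ and $\|f\|_-\lesssim\|f\|_{L^1}$. Gradients are defined by $dE=2\ip{E'}{\cdot}$.

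Put $\Omega=(1+\varepsilon K)^{1/2}$ and $a=(\Omega^{1/2}u+i\Omega^{-1/2}\dot u)/\sqrt2$. Let $R_\zeta=(K-\zeta)^{-1}$, with $\zeta$ on a fixed contour close to $[0,4]$. A \emph{tree} is an expression built from a sequence and its conjugate by pointwise products and by applying operators $R_\zeta$. A functional is of \emph{tree type} if it is a finite sum of contour integrals of lattice sums of trees, with bounded weights independent of $h$, $\kappa$ and $\sigma$.

\medskip\noindent\textbf{Lemma 1.} \emph{There is a canonical change of variables $a=\tilde a+O(\tilde a^2)$, analytic in a fixed ball of $H^1$ and commuting with conjugation, with the following property. If $\tilde a=\sqrt\varepsilon\,h\,e^{-it}\psi$ and $\tau=\varepsilon h^2t/2$, then, while $\|\psi\|_+$ is bounded,}
\begin{equation}\label{env}
i\psi_\tau=E'(\psi)+O(h^{2m-1})\quad\text{in }H^1,\qquad
E=\ip{\psi}{\Lambda\psi}+Z(\psi),\qquad \Lambda=\frac{2(\Omega-1)}{\varepsilon h^2}.
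\end{equation}
\emph{Here $Z=Z_4+h^2Z_6+\dots+h^{2m-2}Z_{2m+2}$, where $Z_j$ is of tree type and degree $j$, and is invariant under phase rotation and conjugation. If $K$ is replaced by $0$, then $Z_4=-h\sum|\psi_n|^4$.}

\medskip\noindent\emph{Proof.} For $\kappa=0$, $R_\zeta$ is a convolution with an exponentially decaying kernel. The operator $\kappa\sigma J\sigma$ has norm $O(q)$ on $L^2$, $L^\infty$ and $H^1$. Hence $R_\zeta$ is uniformly bounded on these spaces, and trees are bounded polynomial maps of $H^1$.

By Cauchy's formula, the anharmonic Taylor terms of the Hamiltonian are of tree type. Since $R_\zeta$ is a symmetric matrix, their gradients are combinations of trees, and Poisson brackets preserve the class.

Consider a term with $j_+$ factors $a$ and $j_-$ factors $\bar a$, where $j_+\ne j_-$ and $j_++j_-\le2m+2$. The generating function that removes it is obtained, up to a constant, by applying $R_{\zeta_i}$ to the $i$th factor, dividing by $\sum\pm\sqrt{1+\varepsilon\zeta_i}$, and integrating over all $\zeta_i$. For $\zeta_i\in[0,4]$ the divisor has modulus at least $1-m(\sqrt{1+4\varepsilon}-1)$, which is positive by (\ref{hyp}). It therefore does not vanish on or inside a contour close to $[0,4]$, and the generating function is of tree type. It is odd under conjugation, so its flow commutes with conjugation.

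Finitely many such steps leave a remainder of degree $2m+3$, and rescaling gives (\ref{env}). For $K=0$ the procedure yields the normal form $|a|^2-|a|^4/2$ of one Morse oscillator. $\square$

\medskip
Let $\Lambda_0$ be the operator $\Lambda$ at $\kappa=0$. It is a Fourier multiplier, with symbol comparable to that of $-\Delta_h=-h^{-2}\Delta$, and $\Lambda-\Lambda_0=O(\kappa/h^2)$ on $L^2$. We shall often use
\begin{equation}\label{res}
R_\zeta=-\zeta^{-1}+\zeta^{-1}R_\zeta K .
\end{equation}
Since $\|K\varphi\|\lesssim h\|\varphi\|_+$, this identity gives
\begin{equation}\label{split}
E'(\psi)=\Lambda_0\psi-2|\psi|^2\psi+S(\psi),
\end{equation}
where $S$ and all its derivatives are $O(\eta^3)$ from bounded sets of $H^1$ into $L^2$.

\section{Analysis of the static breathers}\label{static}

\subsection{Breathers with a prescribed centre}

For $b\in[1/2,2]$ and $z\in\mathbb R$, put $y=x-z$, $Q=b\sech(by)$, and
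\[
\cL_0=\Lambda_0+b^2+\cV,\qquad \cV\xi=-4Q^2\xi-2Q^2\bar\xi,\qquad Y=\{Q,\ yQ,\ i\partial_bQ\}^\perp .
\]
For small $h$,
\begin{equation}\label{coer}
\ip{\cL_0\xi}{\xi}\gtrsim\|\xi\|_+^2\qquad(\xi\in Y).
\end{equation}
To see this, recall the continuum facts~\cite{W85}. On imaginary functions the operator is nonnegative, with kernel spanned by $iQ$. On real functions it has kernel spanned by $Q_x$ and is nonnegative on $Q^\perp$, where its form vanishes only on multiples of $Q_x$. The continuum form is thus strictly positive on $Y\setminus\{0\}$.

If (\ref{coer}) failed, there would be $\xi_h\in Y$ with $\|\xi_h\|_+=1$ and $\ip{\cL_0\xi_h}{\xi_h}\le o(1)$. Interpolate them by band-limited functions, centre them, and take a weak limit in $H^1(\mathbb R)$. The constraints and the term with $\cV$ pass to the limit, and the rest is lower semicontinuous. The limit is therefore zero. Then $\ip{(\Lambda_0+b^2)\xi_h}{\xi_h}\to0$, a contradiction.

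Let $\mathcal S$ be the set of $\psi$ near $Q$ with $\|\psi\|^2=2b$ and $\psi\perp yQ,\ i\partial_bQ$. Consider the problem
\begin{equation}\label{aux}
E'(\psi)+\omega\psi+\tfrac12F\,yQ+i\tilde F\,\partial_bQ=f,\qquad\psi\in\mathcal S .
\end{equation}
For $f=0$, the point $(\psi,\omega,F,\tilde F)=(Q,b^2,0,0)$ solves it up to $O(\eta^3)$, by (\ref{split}). The linearization at this point is uniformly invertible, by (\ref{coer}). Hence, for small $\|f\|_-$, there is a unique nearby solution $\mathcal T(f)$. It is smooth in $(f,b,z)$, with uniformly bounded derivatives.

Write $\mathcal T(0)=(\Phi,\omega_{\rm s},F_{\rm s},0)$. The profile $\Phi=Q+O(\eta^3)$ is real and minimizes $E$ on $\mathcal S$. It is the static breather with mass $2b$ and centre $z$.

A star will mark objects of the homogeneous chain $\sigma\equiv1$, with the same $\kappa$. The function $E_*(\Phi_*)$ has period $h$ in $z$, and all its derivatives are bounded. It therefore equals its mean $e(b)$ up to $O(h^N)$. We define the \emph{effective potential}
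\[
U(b,z)=E(\Phi)-e(b).
\]
It is $O(\eta^3)$ with all its derivatives. By (\ref{aux}),
\begin{equation}\label{force}
U_z=-F_{\rm s}\ip{yQ}{\partial_z\Phi}=-bF_{\rm s}\,(1+O(\eta^3)).
\end{equation}

\subsection{The well and the barrier}

Put $B=h^{-2}(K-K_*)$. Its entries are $-2\kappa h^{-2}|n-k|^{-3}$ when exactly one of $n,k$ lies in $I$, and zero otherwise. So the first-order energy $\ip{Q}{BQ}$ is negative. It corresponds to the well found in Ref.~\cite{A06}. The dipolar field of the breather is
\[
g(y)=\int_{|y'|>1}\frac{\sech(y-y')}{|y'|^3}\,dy'=\frac{\pi}{|y|^3}\,(1+O(y^{-2})),
\]
and this expansion can be differentiated. Define
\[
\Gamma(s)=\begin{cases}
2\int_0^\infty e^{-x}g(s+x)\,dx\int_0^\infty e^{-x}g(s-x)\,dx, & I\text{ infinite},\\[3pt]
g(s)\int_{\mathbb R}e^{-|x|}g(s+x)\,dx, & I\text{ finite}.
\end{cases}
\]
In both cases $\Gamma\sim2\pi^2s^{-6}$ and $\Gamma'\sim-12\pi^2s^{-7}$ as $s\to\infty$.

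\medskip\noindent\textbf{Proposition 2.} \emph{Let $b=1$ and $s=|z|$, and fix a sufficiently small $\delta>0$. For small $h$, $U<0$ if $s\le(1-\delta)r$. If $s\ge(1-\delta)r$, then}
\begin{equation}\label{U}
U=\ip{Q}{BQ}+\nu\kappa^2\big(\Gamma(s)+O(h^\gamma)\big),\qquad 0\le-\ip{Q}{BQ}\lesssim\nu\kappa e^{-s}.
\end{equation}

\medskip\noindent\emph{Proof.} We take $z=-s$; the other case follows by reversing the chain. Fix $\alpha>0$ small compared with $\delta$. Put $\rho=Q^{1-\alpha}+\kappa$ and $\|\varphi\|_\rho=\sup|\varphi|/\rho$.

\emph{Step 1: the tail.} Splitting the sum that defines $J$ at $|n-k|=1/h$ gives
\begin{equation}\label{Jb}
\kappa h^{-2}\|J\varphi\|_\rho\lesssim\eta^3\|\varphi\|_\rho+\|\varphi\|_\infty,\qquad
\kappa h^{-2}JQ=\kappa g+O(\eta^3\rho).
\end{equation}
In particular $\kappa\sigma J\sigma$ is $O(h^2)$, and $R_\zeta$ is bounded, in the norm $\|\cdot\|_\rho$. A tree is then bounded in this norm by the $\rho$-norm of any one of its factors times the supremum norms of the others. Since $K_*Q^j=O(h^2\rho)$ for $j\ge1$, Eq.~(\ref{res}) gives $Z_*'(Q)=-2Q^3+O(h^2\rho)$.

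Apply $M=(\Omega_*+1-\varepsilon h^2\omega_{\rm s}/2)/2$ to the equation for $\Phi_*$. This removes the square root and yields
\[
\big(1+O(\eta^3)-\Delta_h+\kappa h^{-2}J\big)\Phi_*=-M\big(Z_*'(\Phi_*)+\tfrac12F_{\rm s}\,yQ\big),
\]
where $O(\eta^3)$ is a number. Let $\chi=\Phi_*-Q$, so that $\|\chi\|_\infty\lesssim\eta^3$ and $\|\chi\|_\rho$ is finite. Subtract $(1-\Delta_h)Q=2Q^3+O(h^2Q)$, and use (\ref{Jb}), the bound on trees and $F_{\rm s}=O(\eta^3)$. We obtain
\[
(1-\Delta_h)\chi=-\kappa g+O\big(\eta^3(1+\|\chi\|_\rho)\rho\big).
\]
The operator $G=(1-\Delta_h)^{-1}$ has kernel $\frac12(1+O(h^2))e^{-(1+O(h^2))|x|}$, so it is bounded in $\|\cdot\|_\rho$. Therefore $\|\chi\|_\rho\lesssim1$, and
\begin{equation}\label{tail}
\Phi_*=Q-\kappa Gg+O(\eta^3\rho),\qquad K_*\Phi_*=O(h^2\rho),\qquad K\Phi_*=O(h^2\rho).
\end{equation}

\emph{Step 2: the energy of the inhomogeneity.} Put
\[
A_1=qe^{-(1-\alpha)s}+\nu\kappa,\qquad A_2=(e^{-(1-\alpha)s}+\kappa)A_1 .
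\]
We have $\|B1\|_{L^1}\lesssim q$, and $I\subset\{x\ge-Ch\}$. In $\|B\rho\|_{L^1}$, the values of $Q^{1-\alpha}$ at $x\ge-2$ contribute $O(qe^{-(1-\alpha)s})$. Those at $x<-2$ contribute $O\big(\kappa h\sum_{n\in I}(1+|hn|)^{-3}\big)=O(\nu\kappa)$. The constant part of $\rho$ contributes $O(q\kappa)$. Since each entry of $B$ has one index in $I$, we get
\[
\|B\rho\|_{L^1}\lesssim A_1,\qquad|\ip{\rho}{B\rho}|\lesssim A_2 .
\]

Let $D=E-E_*$, and use $R_\zeta-R_{\zeta*}=-h^2R_\zeta BR_{\zeta*}$ on one resolvent at a time. Then $D$ is an integral of terms in which $B$ joins two trees. All terms coming from $Z$ carry a factor $h^2$. The quadratic part is given by
\[
\Lambda-\Lambda_*=\frac1{i\pi\varepsilon}\oint\sqrt{1+\varepsilon\zeta}\;R_\zeta BR_{\zeta*}\,d\zeta,
\]
which becomes $B$ when both resolvents are replaced by $-1/\zeta$. We estimate the error of this replacement with (\ref{res}), using (\ref{tail}) for $\Phi_*$ and $\|K\varphi\|_\infty\lesssim h^{1/2}\|\varphi\|_+$ for test functions. The result is
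\begin{equation}\label{D}
D(\Phi_*)=\ip{\Phi_*}{B\Phi_*}+O(h^2A_2),\qquad \|D'(\Phi_*)-B\Phi_*\|_-\lesssim h^{1/2}A_1 .
\end{equation}

\emph{Step 3: the well.} Let $s\le(1-\delta)r$. As $\Phi_*\in\mathcal S$, we have $U\le D(\Phi_*)+O(h^N)$. By (\ref{tail}) and (\ref{D}),
\[
D(\Phi_*)=\ip{Q}{BQ}+O\big((\eta^3e^{-(1-\alpha)s}+\kappa)A_1\big).
\]
In $\ip{Q}{BQ}$, keep one pair of opposite neighbours and the pairs joining the core of $Q$ to $I\cap\{x\le1\}$. This gives
\[
-\ip{Q}{BQ}\gtrsim(1+s)^{-3}e^{-s}(qe^{-s}+\nu\kappa).
\]
The relative error is $O\big((1+s)^3(\eta^3e^{2\alpha s}+\kappa e^{(1+\alpha)s})\big)$, which tends to zero for small $\alpha$. So $U<0$.

\emph{Step 4: the barrier.} Let $s\ge(1-\delta)r$. For small $\delta$ and $\alpha$,
\[
qe^{-(1-\alpha)s}\lesssim h^\gamma\nu\kappa,\qquad A_1\lesssim\nu\kappa,\qquad \eta^3A_2+q\kappa^2\lesssim h^\gamma\nu\kappa^2 .
\]
The bound on $\ip{Q}{BQ}$ in (\ref{U}) follows as in Step 2. Let $g_I$ be the restriction of $g$ to $I$. In $BQ$, the values of $Q$ at $x\ge-2$ contribute $O(qe^{-s})$ in $L^1$, and the others give a Riemann sum for $-2\kappa g_I$. Hence
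\[
\|BQ+2\kappa g_I\|_{L^1}+\|f+2\kappa g_I\|_-\lesssim h^\gamma\nu\kappa,\qquad f=D'(\Phi_*).
\]

For $\Phi_*+\varphi\in\mathcal S$ with $\|\varphi\|_+\lesssim\eta^3$, the function $\varphi$ lies within $O(\eta^3\|\varphi\|_+)$ of $Y$. Moreover $\Phi_*$ is a constrained critical point of $E_*$, so
\[
E(\Phi_*+\varphi)=E_*(\Phi_*)+D(\Phi_*)+2\ip{f}{\varphi}+\ip{\cL_0\varphi}{\varphi}+O(\eta^3\|\varphi\|_+^2).
\]
Let $\mathcal G$ be the inverse of the form $\cL_0$ on $Y$. Minimizing over $\varphi$, and inserting (\ref{tail}) and (\ref{D}), we find
\begin{equation}\label{second}
U=\ip{Q}{BQ}+4\kappa^2\ip{g_I}{Gg}-4\kappa^2\ip{g_I}{\mathcal Gg_I}+O(h^\gamma\nu\kappa^2).
\end{equation}

If $I$ is finite, the third term is $O(h^2\kappa^2)$ and the second is $\nu\kappa^2(\Gamma+O(h))$. This proves (\ref{U}).

If $I$ is infinite, $\varphi=Gg_I$ is bounded by $C\min(1,e^{x/2})$. It thus satisfies the constraints of $Y$, and $\cV\varphi=0$, up to $O(e^{-s/3})$. A comparison of symbols gives $\|(\Lambda_0+\Delta_h)\varphi\|_-\lesssim h$. Therefore $\mathcal Gg_I=Gg_I+O(h^\gamma)$, and the two middle terms of (\ref{second}) combine into $4\kappa^2\ip{g_I}{G(g-g_I)}$. The kernel $\frac12e^{-|x-x'|}$ factorizes for $x'<0<x$, so this equals $\kappa^2(\Gamma+O(h))$. $\square$

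\medskip
Changing $b$ amounts to changing $h$, since $U(b,z;h)=b^3U(1,bz;bh)$ exactly. Put
\[
\vR=2\pi\sqrt\nu\,\kappa\,r^{-3}.
\]
Proposition 2 gives $U\le C\vR^2$ for all $b$ and $z$. As $\delta$ is arbitrarily small, it also gives, for $b=1+o(1)$,
\begin{gather}
\sup_zU=\tfrac12\vR^2\,(1+o(1)),\label{top}\\
U=\tfrac12\vR^2\,(r/z)^6(1+o(1)),\quad U_z=-\frac{6U}{z}(1+o(1))\qquad\text{for }(1+\delta)r\le|z|\le3r^2 .\label{slope}
\end{gather}
For the derivative, note that in this range $U-\nu\kappa^2\Gamma$ is $O(h^\gamma\nu\kappa^2)$ and has bounded derivatives of every order $k$. The Landau--Kolmogorov inequality bounds its first derivative by $C_k(h^\gamma\nu\kappa^2)^{1-1/k}$. For large $k$ this is $O(h^{\gamma/2}\nu\kappa^2)$.

\section{Evolution of moving breathers}\label{moving}

Put $z_0=r^2$, and take the state of the chain that corresponds to $\psi=\Phi(1,-z_0)$ at $t=0$. Its velocities vanish, and $u_n=\sqrt{2\varepsilon}\,h\,[\sech(hn+z_0)+o(1)]$. It oscillates with frequency $1-\varepsilon h^2/2+o(h^2)$, below all linear modes.

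Following Refs.~\cite{CAT96,A06}, we launch it with an antisymmetric kick of size $\lambda$. We set $\dot u=\lambda\hat e$, where $\hat e$ is the $\ell^2$-normalized sequence $y\sech y$. Any further perturbation of $(u,\dot u)$ of $\ell^2$ norm at most $h^2\lR$ is allowed. Define $v_0$ and $w$ by
\[
\lambda=\pi v_0\sqrt{\varepsilon h/12},\qquad w=v_0+\vR .
\]
Then $v_0/\vR=\lambda/\lR$, with $\lR$ given by (\ref{lR}).

\medskip\noindent\textbf{Theorem 3.} \emph{Assume (\ref{hyp}) and fix $0<\delta<1/2$. For small $h$, let $0\le\lambda\le h$ and $|\lambda/\lR-1|\ge\delta$. There are a time $T$, a phase $\phi(t)$ and a centre $z(t)$, with $z(0)=-z_0+o(1)$, such that the solution of (\ref{eq}) satisfies}
\begin{equation}\label{shape}
\big\|u+i\dot u-\sqrt{2\varepsilon}\,h\,e^{i\phi}\sech(hn-z)\big\|_{\ell^2}=o(\|u+i\dot u\|_{\ell^2})\qquad(0\le t\le T).
\end{equation}
\emph{The scaled velocity $dz/d\tau$ is $v_0+o(w)$ at $t=0$, and one of the following holds.}
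\begin{description}
\item[Reflection regime:] \emph{If $\lambda\le(1-\delta)\lR$, then $z\le-(1+\delta/4)r$ throughout, $z(T)=-2z_0$, and the final velocity is $-v_0+o(w)$. If also $\lambda\ge\delta\lR$, the distance of closest approach is $r(\lR/\lambda)^{1/3}(1+o(1))$.}
\item[Transmission regime:] \emph{If $\lambda\ge(1+\delta)\lR$, then $z$ increases up to $z(T)=2z_0$, and the final velocity is $v_0+o(w)$.}
\end{description}

The barrier is much lower than the well is deep. We must therefore exclude even a very small loss of energy during the crossing. For this purpose we construct a family of moving breathers that is invariant to high accuracy, and show that the solution follows it.

\subsection{A family of moving breathers}

For $|v|\le\eta$, we write $O_\eta(c)$ for a quantity all of whose derivatives $\partial_b^i\partial_z^j(\eta\partial_v)^k$ are $O(c)$. Sequences are measured in $H^1$.

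\medskip\noindent\textbf{Lemma 4.} \emph{For every $N$ there are smooth functions $\Psi\in\mathcal S$, $\omega$ and $F$ of $(b,z,v)$ such that}
\begin{gather}
E'(\Psi)+\omega\Psi=i(v\partial_z+F\partial_v)\Psi+O_\eta(h^N),\label{inv}\\
(\Psi,\omega,F)=(e^{ivy/2}Q,\ b^2+v^2/4,\ 0)+O_\eta(\eta^3).\label{lead}
\end{gather}
\emph{The function $\cH=E(\Psi)-e(b)$ satisfies $v\cH_z+F\cH_v=O(h^N)$, and}
\begin{align}
\cH&=U+\tfrac12bv^2(1+O(\eta))+O(\eta U_z^2+h^N),\label{H}\\
F&=-b^{-1}U_z(1+O(\eta))+O(\eta v^2+h^N).\label{F}
\end{align}
\emph{At points where $|b-1|\le1/4$ and $|\cH|\le w^2$,}
\begin{equation}\label{grad}
|U_z|+|F|\lesssim\eta(|v|+w),\qquad|\nabla\cH|\lesssim|v|+w .
\end{equation}

\medskip\noindent\emph{Proof.} Start from the leading term in (\ref{lead}) and iterate
\[
(\Psi^{k+1},\omega^{k+1},F^{k+1},\tilde F^{k+1})=\mathcal T(f^k),\qquad
f^k=iv\partial_z\Psi^k+F^k\big(i\partial_v\Psi^k+\tfrac12yQ\big).
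\]
The starting point is an exact NLS soliton, so by (\ref{split}) the first correction is $O_\eta(\eta^3)$. Next,
\[
f^k-f^{k-1}=i(v\partial_z+F^k\partial_v)(\Psi^k-\Psi^{k-1})+(F^k-F^{k-1})\big(i\partial_v\Psi^{k-1}+\tfrac12yQ\big).
\]
Here $v$, $F^k/\eta$ and the last bracket are $O_\eta(\eta)$. Each step therefore gains a factor $\eta$. After finitely many steps, (\ref{inv}) holds apart from the term $i\tilde F\partial_bQ$.

Pair that equation with $i\Psi$. Phase invariance and $\|\Psi\|^2=2b$ give $\tilde F\ip{\partial_bQ}{\Psi}=O_\eta(h^N)$, so this term can be absorbed in the remainder. Pairing (\ref{inv}) with $(v\partial_z+F\partial_v)\Psi$ gives the relation for $\cH$.

The iteration preserves the symmetry $\Psi(-v)=\overline{\Psi(v)}$, so $F$ and $\cH$ are even in $v$. By (\ref{lead}), $\cH=bv^2/2+O_\eta(\eta^3)$. Hence $\cH_{vv}=b+O(\eta)$ and $F_{vv}=O(\eta)$. At $v=0$, $\Psi$ solves (\ref{aux}) with $f=O(\eta|F|+h^N)$, so
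\begin{equation}\label{v0}
\|\Psi-\Phi\|_++|F-F_{\rm s}|\lesssim\eta|F_{\rm s}|+h^N\qquad(v=0).
\end{equation}
Since $\Phi$ is a critical point of $E$ on $\mathcal S$, Eqs.~(\ref{H}) and (\ref{F}) follow from (\ref{v0}) and (\ref{force}).

Finally, a nonnegative function $p$ that is $O(\eta^3)$ together with its second derivatives satisfies $|\nabla p|^2\lesssim\eta^3p$ away from the boundary of its domain, by Taylor's formula. Apply this in the variable $z$ to $p=C\vR^2-U$. By (\ref{H}), $p\lesssim v^2+w^2+\eta U_z^2$ at the points considered, which gives the first bound in (\ref{grad}). The same inequality shows that $2C\vR^2-\cH|_{v=0}\ge0$ everywhere. Applying it to this function of $(b,z)$, and using $\nabla\cH-\nabla\cH|_{v=0}=O(v)$, gives the second bound. $\square$

\subsection{Stability of the family}

Dots now denote derivatives in $\tau$. Let $\mathbf p=(\theta,b,z,v)$, $\mathbf P=(\omega,0,v,F)$ and $\Theta=e^{i\theta}\Psi$. The matrix $\ip{i\partial_k\Theta}{\partial_j\Theta}$ has $(\theta,b)$ entries of modulus $1$ and $(z,v)$ entries of modulus $b/2+O(\eta)$. Its other entries are $O(\eta)$, so it is uniformly invertible. A solution near the family can thus be written as
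\[
\psi=\Theta+\hat\xi,\qquad\hat\xi=e^{i\theta}\xi,\qquad\ip{i\partial_k\Theta}{\hat\xi}=0\quad(k=1,\dots,4).
\]
Put $d=h^{2m-1}+\|\xi\|_+^2$. With summation over $j$, Eqs.~(\ref{env}) and (\ref{inv}) give
\[
\dot{\hat\xi}=-iE''(\Theta)\hat\xi-(\dot p^j-P^j)\partial_j\Theta+O(d)\quad\text{in }H^1 .
\]
Differentiating (\ref{inv}) gives
\[
-iE''(\Theta)\partial_k\Theta=(\partial_kP^j)\partial_j\Theta+P^j\partial_j\partial_k\Theta+O(h^N).
\]
We insert both identities in the time derivative of the orthogonality conditions and use the symmetry of $E''$. This yields
\[
(\dot p^j-P^j)\big[\ip{i\partial_k\Theta}{\partial_j\Theta}-\ip{i\partial_j\partial_k\Theta}{\hat\xi}\big]=O(d).
\]
Therefore
\begin{equation}\label{mod}
\dot{\mathbf p}=\mathbf P+O(d),\qquad\dot\xi=-i\cL\xi+O(d),\qquad\cL=E''(\Psi)+\omega .
\end{equation}

Let $\partial^h$ be the central difference, and put
\[
\mathcal E=\ip{\cL\xi}{\xi}+v\ip{i\partial^h\xi}{\xi}.
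\]
We have $\cL=\cL_0+O(\eta)$ from $H^1$ to $L^2$, and $\xi$ lies within $O(\eta\|\xi\|_+)$ of $Y$. So $\mathcal E\asymp\|\xi\|_+^2$ by (\ref{coer}).

The operator $\partial^h$ is antisymmetric and commutes with $\Lambda_0$. Summation by parts gives $2\ip{\partial^h\xi}{\cL\xi}=-\ip{\cV_x\xi}{\xi}+O(\eta\mathcal E)$. Consequently
\begin{align*}
\frac{d}{d\tau}\ip{i\partial^h\xi}{\xi}&=\ip{\cV_x\xi}{\xi}+O(\eta\mathcal E+d\sqrt{\mathcal E}),\\
\frac{d}{d\tau}\ip{\cL\xi}{\xi}&=-v\ip{\cV_x\xi}{\xi}+O\big((\eta|v|+|F|)\mathcal E+d\sqrt{\mathcal E}\big).
\end{align*}
The leading terms cancel in $\dot{\mathcal E}$. Wherever (\ref{grad}) applies, we obtain
\begin{equation}\label{gron}
|\dot{\mathcal E}|\lesssim\eta(|v|+w)\mathcal E+d\sqrt{\mathcal E},\qquad|\dot\cH|\lesssim(|v|+w)d+h^N,\qquad|\dot b|\lesssim d .
\end{equation}

\subsection{Proof of Theorem 3}

Since $\int y^2\sech^2y\,dy=\pi^2/6$, the kicked state corresponds to $\psi(0)=\Phi+\frac i2v_0\,yQ+O(hw)$. By (\ref{lead}) and (\ref{v0}), this is within $O(\eta w)$ of $\Psi(1,-z_0,v_0)$. So, initially,
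\[
\|\xi\|_++|\mathbf p-(0,1,-z_0,v_0)|\lesssim\eta w,\qquad\cH=\tfrac12v_0^2+o(w^2),
\]
where we used (\ref{slope}) and (\ref{H}). Also $w\lesssim h^{1/2}\le\eta^{3/2}$.

By (\ref{hyp}) we can fix $\gamma>0$ with $\eta\le h^{2\gamma}$ and $h^{2m-1}\le h^{2\gamma}\vR^2$. Consider the largest time interval on which
\begin{gather}
|z|\le2z_0,\qquad\tau\le r^9/w,\qquad\int_0^\tau|v|\,d\tau'\le4z_0,\label{b1}\\
\|\xi\|_+\le h^\gamma w,\qquad|b-1|\le h^\gamma,\qquad|\cH|\le w^2,\qquad|v|\le\eta/2 .\label{b2}
\end{gather}
On it, $d\lesssim h^{2\gamma}w^2$ and $\int(|v|+w)\,d\tau\lesssim r^9$. Since $\eta r^9\to0$, Gronwall's inequality and (\ref{gron}) give
\[
\|\xi\|_++|b-1|\lesssim r^9h^{2\gamma}w,\qquad|\cH-\cH(0)|\lesssim r^9h^{2\gamma}w^2 .
\]
Moreover $v^2\lesssim w^2+\eta^3$ by (\ref{H}). All the bounds in (\ref{b2}) are thus strictly improved, and the interval can end only through (\ref{b1}). On this interval (\ref{shape}) holds, $\dot z=v+O(d)$ with $\int d\,d\tau=o(1)$, and
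\begin{equation}\label{law}
\tfrac12v^2(1+o(1))+U(b,z)=\tfrac12v_0^2+o(w^2).
\end{equation}

Suppose that $v_0\ge(1+\delta)\vR$. By (\ref{top}) and (\ref{law}), $v^2\gtrsim w^2$, so $v$ remains positive. The centre reaches $2z_0$ at a time $\tau=O(r^2/w)$, with $\int|v|\,d\tau=3z_0+o(1)$. This happens before the other two limits in (\ref{b1}) are attained.

Suppose that $v_0\le(1-\delta)\vR$, so that $w\asymp\vR$. Since $(1+\delta/4)^{-6}>(1-\delta)^2$, Eqs.~(\ref{slope}) and (\ref{law}) prevent $z$ from reaching $-(1+\delta/4)r$. In the accessible region $U>0$, so $|v|\lesssim\vR$. Equations (\ref{slope}), (\ref{F}) and (\ref{mod}) then give
\[
\dot v\le-c\,\vR^2\,r^{-8}\qquad(c>0).
\]
Hence $v$ changes sign at most once. The centre reaches $-2z_0$ at a time $\tau=O(r^8/w)$, with $\int|v|\,d\tau\le3z_0+o(1)$. Again the other limits in (\ref{b1}) are not attained. Setting $v=0$ in (\ref{law}) and using (\ref{slope}) gives the distance of closest approach.

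In both cases $U=o(\vR^2)$ at $|z|=2z_0$, and (\ref{law}) gives the final velocity. $\square$

\section{Conclusions}\label{conclu}

We have determined how small breathers are scattered by any fixed dipole sequence with finitely many changes of orientation. This includes the two systems of Ref.~\cite{A06}, at the stacking constant used there and without truncating the dipolar interaction.

The inhomogeneity does create a well, but outside the well the breather feels the repulsive potential $2\pi^2\nu\kappa^2/z^6$. The top of this barrier lies at about $\ln(1/\kappa)$ breather widths from the inhomogeneity. It sets the critical kick (\ref{lR}), which separates reflection from transmission. The absence of a barrier in the first-order effective potential therefore does not exclude reflection. The effect is lost if the long-range coupling is replaced by a point defect.

The theorem is asymptotic, with corrections that decay only logarithmically, and it follows the breather until it leaves the region $|z|\le2z_0$. It does not say what happens in the window $\lambda=\lR(1+o(1))$. For $\lambda\le h$, this window is the only place where a launched breather can be trapped.

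The simulations of Ref.~\cite{A06} use the frequency $0.8$, for which $h$ is of order one. They lie outside the range of the theorem and are not contradicted by it. If (\ref{lR}) is nevertheless evaluated for their interface, it gives $\lR\approx6\times10^{-4}$, well below the smallest kick, $0.01$, that they considered. Whether the reflection regime survives at such amplitudes, where pinning by the lattice competes with the barrier, remains open.

\end{document}
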